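\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{obs}[subsection]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\parskip 6pt
\parindent 0pt
\baselineskip 14pt

\title{Trades in Hadamard and weighing matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trade in a complex Hadamard matrix is a set of entries that can be
changed to give another such matrix. \'O Cath\'ain \& Wanless
\cite{OW} conjectured that every trade in order $n$ has at least $n$
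entries, and proved this for real matrices and for rectangular trades.
We prove the conjecture, extend it to weighing matrices as Craigen
asked, and classify the trades of minimum size. \'O Cath\'ain \&
Wanless also asked whether all trades in a real Hadamard matrix can be
built from rectangular ones. They cannot. Every Hadamard matrix of
order at least $4$ has a trade which is not a mod $2$ sum of its
rectangular trades. Moreover, for primes $q>23$ with
$q\equiv3\pmod4$, no sequence of rectangular switches leads out of the
equivalence class of the Paley matrix of order $q+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Overview}
In how few entries can two Hadamard matrices of order $n$ differ? The
set of positions where they differ is called a \emph{trade}, and
passing from one matrix to the other is called \emph{switching}.
Negating a row changes $n$ entries. So does negating a rank-1
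submatrix of size $4\times n/4$, an operation with which Orrick
\cite{Or} produced large numbers of inequivalent Hadamard matrices.
Both are examples of \emph{rectangular} trades, where a submatrix is
multiplied by a scalar.

\'O Cath\'ain \& Wanless \cite{OW} showed that two real Hadamard
matrices of order $n$ always differ in at least $n$ entries. Their
proof counts minus signs. For complex Hadamard matrices they obtained
the same bound when the trade is rectangular, and they conjectured it
in general. Their paper ends with five questions. The second is this
conjecture. The third asks whether rectangular trades generate all
trades in the real case. The fifth, due to Craigen, asks whether the
weight bounds the size of a trade in a weighing matrix and its
generalizations. We know of no later progress on these three
questions, and we answer them here. We do not address the other two.

The lower bound appears in \S\ref{sec:bounds}. It uses the uncertainty
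principle: a nonzero combination of $a$ rows of a Hadamard matrix has
at least $n/a$ nonzero entries. This is due to Donoho \& Stark
\cite{DS} for Fourier matrices and to Alon (see \cite{Ju}) for real
Hadamard matrices, and it is the tool applied to rectangular trades in
\cite{OW}. Our point is that it applies to each row of an arbitrary
trade separately. We then analyze equality. Two sources of trades of
size $n$ were identified in \cite{OW}, namely rank-1 submatrices and
diagonals of skew-Hadamard matrices. Theorem \ref{thm:equality} shows
that every real trade of minimum size is a Kronecker product of these
two, and gives the complex analogue.

The third question has two readings. One may add, modulo 2,
rectangular trades of a single matrix. Or one may switch rectangles in
succession, choosing each in the matrix left by the previous switch.
In \S\ref{sec:parity}, a parity count in three rows gives a negative
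answer to the first version for every Hadamard matrix of order at
least 4.

The second version is harder, since it requires control of rectangles
of every size. In \S\ref{sec:paley} we obtain such control for Paley
matrices over prime fields. Reduction modulo the prime turns a
rectangular trade into an apolarity relation between binary forms, and
this relation forces the switch to be an equivalence. It follows that
rectangular switches fail to connect the Hadamard matrices of order
$n$ for infinitely many $n$. In \S\ref{sec:small} we show that the
first such order is 20.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Trades}
A \emph{weighing matrix} of weight $w\ge1$ is a square complex matrix
$H$ whose entries have modulus 0 or 1, and which satisfies $HH^*=wI$.
Its transpose is then a weighing matrix of the same weight. When $w$
equals the order, $H$ is a \emph{complex Hadamard matrix}. The
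unqualified term \emph{Hadamard matrix} will mean a real one. Two
matrices are \emph{equivalent} if one arises from the other by
permuting rows and columns and multiplying them by scalars of modulus
1. For real matrices we allow only the scalars $\pm1$.

\begin{definition}[Trades]
A \emph{trade} in a weighing matrix $H$ is the set of positions at
which $H$ differs from some other weighing matrix $K$ of the same
order and weight. In a Hadamard matrix, we require $K$ to be real too.
\end{definition}

\subsection*{Rectangles}
Let $H$ be a Hadamard matrix of order $n$, let $A$ be a set of $a$
rows, and let $B$ be a set of $b$ columns. If $A\times B$ is a trade,
we call it \emph{rectangular}. Switching it negates the submatrix
$H_{AB}$. We call it \emph{proper} if $0<a,b<n$. An improper
rectangular switch just negates some rows or some columns.

The criterion that opens the next lemma comes from \cite{OW}.

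\begin{lem}\label{lem:rect}
Suppose $0<a,b<n$. Then $A\times B$ is a trade if and only if each row
in $A$ is orthogonal on $B$ to each row outside $A$. In that case the
same holds with rows and columns interchanged, and:
\begin{enumerate}
\item $a$ and $b$ are even.
\item $A^c\times B$, $A\times B^c$ and $A^c\times B^c$ are also
trades, and the four switches give equivalent matrices.
\item With $M=H_{AB}$, both $MM^T/n$ and $M^TM/n$ are orthogonal
projections of rank $r=ab/n$.
\item The space $V(A,B)$ of row vectors $c\in\Q^n$ such that $c$ is
supported on $A$ and $cH$ is supported on $B$ has dimension $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Negating $M$ preserves the inner product of two rows that are both in
$A$ or both outside it. For any other pair, it subtracts twice their
inner product on $B$. This proves the criterion. Its column version
follows by transposing, and (1) holds because orthogonal sign vectors
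have even length. For (2), follow the switch by negating the columns
in $B$, the rows in $A$, or both; in the last case, also negate the
whole matrix.

Let $D_A$ and $D_B$ be the diagonal projections onto $A$ and $B$. Then
$P=HD_BH^T/n$ is the orthogonal projection onto the vectors $c$ for
which $cH$ is supported on $B$, and its diagonal entries equal $b/n$.
The criterion says that $P$ commutes with $D_A$. Hence $D_AP$ is the
orthogonal projection onto $V(A,B)$, and its trace is $ab/n$. Its only
nonzero block is $MM^T/n$, which has the same nonzero eigenvalues as
$M^TM/n$. This gives (3) and (4).
\end{proof}

We call $r$ the \emph{rank} of the trade, and we call the four trades
in (2) \emph{complementary}. Their ranks add up to $n$.

\begin{obs}\label{obs:pairs}
Suppose $b=n/2$, and $A$ splits into pairs of rows which agree up to
sign on $B$. Then negating $H_{AB}$ gives a matrix equivalent to $H$.
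\end{obs}

Indeed, let $h,h'$ be such a pair, with $h'=\epsilon h$ on $B$.
Orthogonality forces $h'=-\epsilon h$ off $B$. So the switch replaces
$h$ by $-\epsilon h'$ and $h'$ by $-\epsilon h$.

\subsection*{Binary forms}
Let $q$ be a prime, and let $\Pol_j$ be the space of homogeneous
polynomials of degree $j$ in $s,t$ over $\F_q$. For
$x=(x_1,x_2)\in\F_q^2$, put
\[
\ell_x=x_1t-x_2s\ .
\]
Fix a set $\Omega\subset\F_q^2$ containing one nonzero vector from
each of the $q+1$ lines through the origin. A form vanishes at
$x\in\Omega$ exactly when $\ell_x$ divides it. So the forms in
$\Pol_j$ that vanish on a set $X\subset\Omega$ make up a space of
dimension $\max(0,\,j+1-|X|)$.

For $j<q$, the \emph{apolarity pairing} on $\Pol_j$ is the bilinear
form given by
\[
\ip{s^it^{j-i}}{s^{j-i}t^i}=(-1)^i\binom ji^{-1},
\]
with all other pairs of monomials orthogonal. It is nondegenerate, and
$\ip gf=(-1)^j\ip fg$. The facts below belong to classical invariant
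theory \cite{GY,KR}, where (3) is a case of Jordan's lemma. We prove
them to make sure that they survive in characteristic $q$.

\begin{lem}\label{lem:apolar}
Let $1\le j<q$ and $X\subset\Omega$.
\begin{enumerate}
\item $\ip{\ell_x^j}{g}=g(x)$ for all $g\in\Pol_j$. Hence the span of
$\{\ell_x^j:x\in X\}$ and the space of forms vanishing on $X$ are each
other's annihilators. If $|X|\le j+1$, these powers are linearly
independent.
\item For $F,G\in\Pol_{j-1}$,
\[
\ip{tF}{sG}-\ip{sF}{tG}=\frac{j+1}{j}\,\ip FG\ .
\]
\item If $2|X|\le j+1$, and $\sum_{x\in X}\lambda_x\ell_x^{j-1}=0$
with each $\lambda_x\in\Pol_1$, then every $\lambda_x$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The formula in (1) follows from the binomial theorem, and holds as an
identity of polynomials in $x$. The rest of (1) follows from
nondegeneracy and the dimension count above.

It suffices to check (2) on monomials. For $F=s^it^{j-1-i}$, all three
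pairings vanish unless $G=s^{j-1-i}t^i$. In that case the claim is the
identity
\[
\binom ji^{-1}+\binom j{i+1}^{-1}
=\frac{(j-i)+(i+1)}{j}\,\binom{j-1}{i}^{-1}.
\]

For (3), differentiate the formula in (1) in the direction $y$:
\[
j\,\ip{\ell_y\ell_x^{j-1}}{g}=y_1\,\partial_sg(x)+y_2\,\partial_tg(x)\ .
\]
Thus $g$ annihilates $\ell_x^{j-1}\Pol_1$ exactly when its gradient
vanishes at $x$. Since $j\ne0$ in $\F_q$, Euler's identity shows that
this happens exactly when $\ell_x^2$ divides $g$. The annihilator of
$\sum_{x\in X}\ell_x^{j-1}\Pol_1$ therefore has dimension $j+1-2|X|$.
So this sum of $|X|$ planes has dimension $2|X|$, and is direct.
\end{proof}

\section{Lower bounds}\label{sec:bounds}

\subsection*{The size of a trade}
We allow the entries to be matrices themselves. This costs nothing,
and it covers the usual generalizations of weighing matrices.

\begin{thm}\label{thm:bound}
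Let $H\ne K$ be $n\times n$ arrays of complex $\nu\times\nu$ blocks,
with $HH^*=KK^*=wI$ and $w>0$. Suppose each block of $H$ has operator
norm at most $1$. Then $H$ and $K$ differ in at least $w$ blocks.

More precisely, if the differences occupy $a$ block rows, then each of
those block rows contains at least $w/a$ of them.
\end{thm}

\begin{proof}
The matrix $U=KH^*/w$ is unitary, and $K=UH$. So
\[
\Delta:=H-K=NH\ ,\qquad\text{where } N=I-U\ .
\]
Let $A$ be the set of block rows in which $\Delta$ is nonzero. Since
$H$ is invertible, the block rows of $N$ outside $A$ vanish. Now $N$
is normal, and comparing the diagonals of $NN^*$ and $N^*N$ shows that
each column of $N$ has the same length as the corresponding row.
Hence the block columns of $N$ outside $A$ vanish as well.

Fix $i\in A$, and let $B(i)$ be the set of $j$ for which
$\Delta_{ij}\ne0$. Choose a nonzero row $\delta$ of $\Delta$ within
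block row $i$, and let $c$ be the corresponding row of $N$. Then
$\delta=cH$, and $c$ is supported on $A$. Cut both vectors into pieces
of length $\nu$. For each $j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:cs}
|\delta_j|=\Bigl|\sum_{l\in A}c_lH_{lj}\Bigr|
\le\sum_{l\in A}|c_l|\le\sqrt a\,|c|\ .
\end{equation}
Therefore
\begin{equation}\label{eqn:parseval}
w\,|c|^2=|\delta|^2=\sum_{j\in B(i)}|\delta_j|^2\le a\,|B(i)|\,|c|^2\ .
\end{equation}
As $c\ne0$, we get $|B(i)|\ge w/a$. Now sum over $i\in A$.
\end{proof}

\begin{cor}\label{cor:bound}
Every trade in a complex Hadamard matrix of order $n$ has at least $n$
entries. Every trade in a real or complex weighing matrix of weight
$w$ has at least $w$ entries.
\end{cor}

This is the case $\nu=1$. It settles Questions 2 and 5 of \cite{OW},
and negating a row shows that it is sharp for every matrix.

\begin{remark}
Craigen's question also mentions generalizations. Theorem
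\ref{thm:bound} gives the bound $w$ in each of the following settings.
\begin{enumerate}
\item \emph{Quaternionic weighing matrices.} Represent the unit
quaternions by unitary $2\times2$ matrices.
\item \emph{Generalized weighing and Hadamard matrices over a finite
group $G\ne1$.} Here the entries lie in $G\cup\{0\}$, each row has $w$
nonzero entries, and the quotients $g_{ij}g_{lj}^{-1}$ from any two
distinct rows cover $G$ uniformly. Apply the regular representation
with its trivial summand removed. This is faithful and unitary, and it
sends the sum of the elements of $G$ to zero.
\item \emph{Orthogonal designs of type $(w_1,\dots,w_u)$, with
$w=\sum w_i$.} Two distinct designs of this type remain distinct under
some substitution of signs for the variables, and they then become
weighing matrices of weight $w$.
\end{enumerate}
\end{remark}

\subsection*{Trades of minimum size}
Write $J_{e\times d}$ for the $e\times d$ matrix of ones.

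\begin{definition}[Skew type]
A complex Hadamard matrix has \emph{skew type} if it equals $S+Z$,
where $S$ is skew-Hermitian with zero diagonal, and $Z$ is a diagonal
matrix whose diagonal entries all have the same positive real part.
\end{definition}

A real matrix of skew type has $Z=I$. It is thus a skew-Hadamard
matrix in the usual sense, with orders 1 and 2 permitted.

\begin{thm}\label{thm:equality}
Let $H$ and $K$ be weighing matrices of weight $w$ which differ in
exactly $w$ positions. Then there are a factorization $w=med$ and a
complex Hadamard matrix $S+Z$ of skew type and order $m$ with the
following property. After the same equivalence is applied to $H$ and
$K$, their upper left $me\times md$ submatrices are
\[
(S+Z)\otimes J_{e\times d}\qquad\text{and}\qquad
(S-\overline Z)\otimes J_{e\times d}
\]
respectively, and all other entries agree. If $H$ and $K$ are real,
the equivalence and $S+Z$ can be taken real.

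Conversely, if a weighing matrix of weight $med$ contains a submatrix
of the first form, then replacing it by the second switches a trade of
size $med$.
\end{thm}

\begin{proof}
Keep the notation of the last proof, with $\nu=1$. Each $B(i)$ must
have size exactly $d:=w/a$, so equality holds in
(\ref{eqn:parseval}), and hence in (\ref{eqn:cs}) for every
$j\in B(i)$. For such $j$, the restriction to $A$ of column $j$ of $H$
has unimodular entries and is proportional to $\bar c$. For
$j\notin B(i)$ we have $\delta_j=0$, so this restriction is orthogonal
to $\bar c$.

It follows that $B(i)$ is determined by any one of its members $j$: it
consists of the columns not orthogonal on $A$ to column $j$. So any
two of these sets are equal or disjoint. Call the distinct ones
$B_1,\dots,B_m$, let $B$ be their union, and put
$A_u=\{i\in A:B(i)=B_u\}$. The trade is the union of the rectangles
$A_u\times B_u$.

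Apply the same reasoning to the transposed matrices. It shows that the
sets $A_u$ have a common size $e$, so that $w=med$. It also shows that
two rows in $A$ are proportional on $B$ if they lie in the same $A_u$,
and orthogonal on $B$ otherwise. Rescale the columns so that those in
each $B_u$ coincide on $A$. Then rescale the rows so that those in
each $A_u$ coincide on $B$. After reordering,
\[
H_{AB}=C\otimes J_{e\times d}\ ,
\]
where $C=[c_{uv}]$ is a complex Hadamard matrix of order $m$.

Each row of $\Delta$ is a combination of the rows of $H$ in $A$, and
so is constant on each $B_u$. Likewise each column of $\Delta$ is
constant on each $A_u$. Thus $\Delta$ takes a single value
$\gamma_u\ne0$ on $A_u\times B_u$. Multiplying the rows in $A_u$ by a
common scalar, we may assume $\gamma_u>0$. In the real case, all the
scalars used so far are signs.

The equation $KK^*=HH^*$ is the same as
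\begin{equation}\label{eqn:gram}
\Delta H^*+H\Delta^*=\Delta\Delta^*\ .
\end{equation}
Its entries in $A_u\times A_v$ say that
\begin{equation}\label{eqn:entries}
\gamma_u\bar c_{vu}+\gamma_vc_{uv}=0\quad(u\ne v)\ ,\qquad
c_{uu}+\bar c_{uu}=\gamma_u\ .
\end{equation}
Taking moduli in the first equation shows that all $\gamma_u$ are
equal, and then $c_{uv}=-\bar c_{vu}$ for $u\ne v$. By the second, $C$
has skew type, and $K$ takes the value $c_{uu}-\gamma_u=-\bar c_{uu}$
on $A_u\times B_u$. This proves the first assertion.

For the converse, define $A_u$, $B_u$ and $\Delta$ from the given
submatrix. The sum of the columns of $H$ in $B_u$ has squared length
$dw$. Its entries in $A$ already contribute $me\cdot d^2=dw$, so it
vanishes outside $A$. Hence both sides of (\ref{eqn:gram}) vanish
outside $A\times A$. On $A\times A$ the equation reduces to
(\ref{eqn:entries}), which holds by the definition of skew type.
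\end{proof}

\begin{remark}
Every matrix $C$ of skew type occurs, with every $e$ and $d$. Indeed,
if $F_e$ and $F_d$ are Fourier matrices, then $C\otimes F_e\otimes F_d$
contains $C\otimes J_{e\times d}$. Normalized Hadamard matrices in
place of $F_e$ and $F_d$ give real examples.

In the real case $m$ is 1, 2 or a multiple of 4, but other orders
arise over the complex numbers. For instance, $I+\sqrt{-1}\,W$ has
skew type whenever $W$ is a symmetric conference matrix.
\end{remark}

\section{A parity obstruction}\label{sec:parity}

From now on our Hadamard matrices are real. We identify a set of
positions with its indicator matrix over $\Z/2\Z$. The next theorem
answers Question 3 of \cite{OW} as it is stated there.

\begin{thm}\label{thm:parity}
Every Hadamard matrix $H$ of order $n\ge4$ has a trade which is not a
sum, modulo $2$, of rectangular trades of $H$.
\end{thm}

\begin{proof}
We work in the first three rows. Call a column \emph{mixed} if its
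first three entries are not all equal. A mixed column has two equal
entries in these rows, and we \emph{mark} their two positions. Thus
position $(i,j)$, with $i\le3$, is marked exactly when the other two
of the first three rows differ in column $j$. Any two rows differ in
$n/2$ columns, so there are $3n/2$ marks and $3n/4$ mixed columns.

We claim that every rectangular trade $A\times B$ contains an even
number of marks. Let $d_{il}$ count the columns of $B$ in which rows
$i$ and $l$ differ. Within $B$, rows 1, 2 and 3 carry $d_{23}$,
$d_{13}$ and $d_{12}$ marks respectively, and the sum of these three
numbers is even. This settles the claim when $A$ contains all or none
of the three rows. Otherwise we may suppose that $A$ separates row 1
from rows 2 and 3. Then row 1 is orthogonal on $B$ to both of them, so
$d_{12}=d_{13}$. Hence both $d_{12}+d_{13}$ and $d_{23}$ are even, and
the claim follows.

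It remains to find a trade with an odd number of marks. Form $K_1$
from $H$ by permuting the first three rows cyclically. In each mixed
column, the unmarked entry moves to a marked position, and the value
at the other marked position does not change. So $H$ and $K_1$ differ
in exactly $3n/4$ marked positions.

Now form $K_2$ from $K_1$ by exchanging a mixed column $j$ with a
column $j'$ that is not mixed. Column $j'$ has no marks. In column
$j$, each of $H$ and $K_2$ has equal entries at the two marks, so the
matrices differ at both marks or at neither. The number of marked
differences is therefore congruent to $3n/4-1$ modulo 2. One of $K_1$
and $K_2$ gives the required trade.
\end{proof}

Both $K_1$ and $K_2$ are equivalent to $H$. Since exchanging two rows
or two columns is a rectangular switch, both can be reached from $H$
by successive rectangular switches. To defeat successive switching we
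need different examples.

\section{Examples: the Paley matrices}\label{sec:paley}

Let $q\equiv3\pmod4$ be prime, let $\chi$ be the quadratic character
of $\F_q$, and put
\[
k=\frac{q-1}2\ ,\qquad n=q+1=2k+2\ .
\]
The \emph{Paley matrix} \cite{Pa} is the Hadamard matrix $H=I+S$ with
rows and columns indexed by $\Omega$, where
$S_{xy}=\chi(x_1y_2-x_2y_1)$. By Euler's criterion,
\begin{equation}\label{eqn:euler}
S_{xy}\equiv\ell_x(y)^k\pmod q\ .
\end{equation}

\subsection*{Reduction modulo $q$}
Since rows and columns have the same index set, a rectangle
$A\times B$ divides $\Omega$ into four cells: $A\cap B$,
$A\setminus B$, $B\setminus A$, and the \emph{outer cell}
$O=\Omega\setminus(A\cup B)$. These are the outer cells of the four
complementary rectangles.

\begin{lem}\label{lem:reduce}
Let $A\times B$ be a proper rectangular trade of rank $r$ in the Paley
matrix, with outer cell $O$. Then
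\begin{equation}\label{eqn:rank}
r=k+1-|O|\ .
\end{equation}
Moreover, if $f\in\Pol_k$ vanishes on $O$ and $g\in\Pol_k$ vanishes on
$A\cap B$, then
\begin{equation}\label{eqn:product}
\ip fg=-\sum_{x\in A\setminus B}f(x)g(x)\ .
\end{equation}
\end{lem}

\begin{proof}
The integer vectors in $V(A,B)$ form a direct summand of $\Z^\Omega$
of rank $r$. Their reductions modulo $q$ therefore form an
$r$-dimensional space $\overline V$. For $c\in\overline V$, put
\[
\Phi(c)=\sum_{x\in A}c_x\ell_x^k\in\Pol_k\ .
\]
By (\ref{eqn:euler}), the vector of values of $\Phi(c)$ on $\Omega$ is
$cS=cH-c$. Here $c$ is supported on $A$ and $cH$ on $B$. Hence
\begin{equation}\label{eqn:values}
\Phi(c)=0\ \text{ on } O\ ,\qquad \Phi(c)=-c\ \text{ on } A\setminus B\ .
\end{equation}

Take a nonzero $c\in\overline V$, which exists since $r=ab/n>0$. If
$\Phi(c)\ne0$, then $|O|\le k$ by (\ref{eqn:values}). If $\Phi(c)=0$,
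then $c=cH$ is supported on $A\cap B$, and Lemma \ref{lem:apolar}(1)
forces $|A\cap B|\ge k+2$. Again $|O|\le k$. Applying this to all four
complementary trades, we find that every cell has at most $k$
elements. In particular $|A\cap B|\le k$, so $\Phi$ is injective, and
\[
r\le k+1-|O|\ .
\]

Add these inequalities over the four complementary trades. The left
sides total $n$, and the right sides total $4(k+1)-n=n$. So each is an
equality. This proves (\ref{eqn:rank}), and shows that every
$f\in\Pol_k$ vanishing on $O$ equals $\Phi(c)$ for some
$c\in\overline V$. Then $\ip fg=\sum_{x\in A}c_xg(x)$ by Lemma
\ref{lem:apolar}(1). The terms with $x\in A\cap B$ vanish, and
(\ref{eqn:values}) turns the others into (\ref{eqn:product}).
\end{proof}

The right side of (\ref{eqn:product}) depends only on the product
$fg$. We exploit this by moving a linear factor from one form to the
other.

\begin{prop}\label{prop:rank2}
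Among any four complementary proper rectangular trades in the Paley
matrix, one has rank at most $2$.
\end{prop}

\begin{proof}
Of the four, let $A\times B$ be one whose outer cell $O$ is smallest.
Then $|O|\le n/4$, so $2|O|\le k+1$. The trade $A^c\times B^c$ has
outer cell $A\cap B$. Suppose its rank is at least 3. Then
$|A\cap B|\le k-2$ by (\ref{eqn:rank}), so some nonzero
$E\in\Pol_{k-2}$ vanishes on $A\cap B$.

Let $G$ be either $sE$ or $tE$, and let $F\in\Pol_{k-1}$ be any form
vanishing on $O$. Formula (\ref{eqn:product}) gives
$\ip{tF}{sG}=\ip{sF}{tG}$. Since $k+1<q$, Lemma \ref{lem:apolar}(2)
yields $\ip FG=0$. By Lemma \ref{lem:apolar}(1), $G$ lies in the span
of the powers $\ell_x^{k-1}$ with $x\in O$. We may thus write
\[
sE=\sum_{x\in O}\alpha_x\ell_x^{k-1}\ ,\qquad
tE=\sum_{x\in O}\beta_x\ell_x^{k-1}\ .
\]
Multiply the first equation by $t$ and the second by $s$, and
subtract:
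\[
\sum_{x\in O}(\alpha_xt-\beta_xs)\,\ell_x^{k-1}=0\ .
\]
As $2|O|\le k+1$, Lemma \ref{lem:apolar}(3) makes every $\alpha_x$
zero. Then $E=0$, a contradiction.
\end{proof}

\subsection*{The rectangular trades}
A trade of such small rank is too small to satisfy (\ref{eqn:rank}),
unless it is very thin.

\begin{thm}\label{thm:paley}
Let $q>23$ be a prime with $q\equiv3\pmod4$, and let $A\times B$ be a
proper rectangular trade in the Paley matrix $H$ of order $n=q+1$. Up
to passing to a complementary trade and interchanging rows with
columns, $|B|=n/2$, and $A$ consists of one or two pairs of rows which
agree up to sign on $B$.

Consequently, every rectangular switch of $H$ gives a matrix
equivalent to $H$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rank2}, we may assume that the rank $r$ is 1
or 2. By Lemma \ref{lem:rect} and (\ref{eqn:rank}), $a$ and $b$ are
even numbers less than $n$, with
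\[
ab=rn\ ,\qquad a+b\ge|A\cup B|=\frac n2+r\ .
\]
We need nothing further about the Paley construction, so we may
transpose and assume $a\le b$. Note that $n\ge32$.

If $a\ge6$, then $(a-6)(b-6)\ge0$ gives
\[
a+b\le6+\frac{ab}6\le6+\frac n3<\frac n2+1\ ,
\]
which is impossible. If $a=4$ and $r=1$, then $a+b=4+n/4$ is again too
small. If $a=2$, then $b<n$ forces $r=1$. In the surviving cases,
$a=2r$ and $b=n/2$.

When $r=1$, the two rows of $M=H_{AB}$ agree up to sign. Suppose
$r=2$, and let $h,h'$ be independent rows of $M$. If
$\alpha h+\beta h'$ is a sign vector, then
$|\alpha+\beta|=|\alpha-\beta|=1$, so $\alpha\beta=0$. Hence each of
the four rows of $M$ is $\pm h$ or $\pm h'$. Now $P=MM^T/n$ is a
projection with diagonal entries $1/2$, so
$\sum_{l\ne i}P_{il}^2=1/4$ for each $i$. Rows that agree up to sign
have $P_{il}=\pm1/2$, so no row has two such partners. The four rows
therefore form two pairs.

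The last assertion follows from Observation \ref{obs:pairs} and Lemma
\ref{lem:rect}(2).
\end{proof}

\subsection*{Successive switches}
To obtain infinitely many examples, we quote the Maynard--Tao theorem
\cite{Ma} in its version for linear forms (see \cite{Gr}): there is a
constant $\kappa$ such that, given $\kappa$ distinct integer
polynomials $a_ix+b_i$ with $a_i>0$ whose product has no fixed prime
divisor, infinitely many positive integers $x$ make at least two of
them prime.

\begin{cor}\label{cor:disconnected}
Let $q>23$ be a prime for which a Hadamard matrix of order $(q+1)/2$
exists. Then there are two Hadamard matrices of order $q+1$ which are
not joined by any sequence of rectangular switches. There are
infinitely many such primes, the first being $31$.
\end{cor}

\begin{proof}
The hypothesis forces $q\equiv3\pmod4$. Equivalences carry rectangular
trades to rectangular trades. So by Theorem \ref{thm:paley}, any
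sequence of rectangular switches that starts at the Paley matrix $H$
stays in its equivalence class.

Let $L$ be a Hadamard matrix of order $n/2$, and put
\[
K=\begin{pmatrix}L&L\\L&-L\end{pmatrix}.
\]
Take two rows $h,h'$ of $L$. The four rows $(h,\pm h)$, $(h',\pm h')$
of $K$ coincide on the $n/4$ columns of the left half where $h=h'$.
This $4\times n/4$ rectangle is a trade, by the case $m=1$ of Theorem
\ref{thm:equality}. But every proper rectangular trade of $H$ has a
side of length $n/2$. Hence $K$ is not equivalent to $H$.

Finally, apply the Maynard--Tao theorem to the polynomials $2^ix-1$
with $2\le i\le\kappa+1$. Their product is $\pm1$ at $x=0$, so it has
no fixed prime divisor. We obtain infinitely many pairs of primes
$p=2^ix-1$ and $q=2^jx-1$ with $2\le i<j$. Doubling the Paley matrix
of order $p+1$ as above, $j-i-1$ times, gives a Hadamard matrix of
order $(q+1)/2$.
\end{proof}

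\section{Further results for $n=20,\,28$}\label{sec:small}

In two small orders, the conclusion of Theorem \ref{thm:paley} about
switches holds for all Hadamard matrices.

\begin{prop}\label{prop:small}
Every rectangular switch of a Hadamard matrix of order $20$ or $28$
gives an equivalent matrix.
\end{prop}

\begin{proof}
Write $n=4p$ with $p=5$ or $7$. Let $A\times B$ be a proper
rectangular trade, with submatrix $M$. Since $ab/n$ is an integer, we
may transpose so that $p$ divides $b$. As $b$ is even, $b=2p$.
Replacing $A$ by its complement if necessary, we have $a\le2p\le14$.

Suppose two sign vectors of length $2\pmod4$ are both orthogonal to a
third. Each is at odd Hamming distance from the third, so they are at
even distance from each other, and their inner product is
$2\pmod4$. By Lemma \ref{lem:rect}, this applies to the rows of $M$.
Write their inner products as $2\sigma_{il}$, with $\sigma_{il}$ odd.
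The diagonal of the equation $(MM^T)^2=nMM^T$ gives
\[
\sum_{l\ne i}\sigma_{il}^2=p^2\ .
\]
Reducing modulo 8, we get $a\equiv2\pmod8$. If $a=2$, then $M$ has
rank 1, and Observation \ref{obs:pairs} applies. It remains to exclude
$a=10$. In that case $|\sigma_{il}|<p$ whenever $i\ne l$.

The parity argument now applies to the columns of $M$, so their inner
products lie in $\{\pm2,\pm6,\pm10\}$. Suppose $\pm6$ occurs. Then the
sum or difference of two columns is a nonzero multiple of
$\mathbf e_i\pm\mathbf e_l$, for two distinct coordinate vectors. The
projection $P=MM^T/n$ fixes this vector. Since $P_{ii}=1/2$, we get
$|P_{il}|=1/2$, that is, $|\sigma_{il}|=p$, a contradiction.

So a given column of $M$ has inner product $\pm10$ with some number
$\rho$ of the others, and $\pm2$ with the rest. The diagonal of
$(M^TM)^2=nM^TM$ gives
\[
100+100\rho+4(2p-1-\rho)=40p\ .
\]
This says that $p=3(\rho+1)$, which is false.
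\end{proof}

There are three equivalence classes of Hadamard matrices of order 20
\cite{Ha}, and 487 of order 28 \cite{Ki}. By Proposition
\ref{prop:small}, rectangular switches join no two of them. On the
other hand, each order up to 12 has a single class, and Orrick's
$4\times n/4$ switches join the five classes of order 16 \cite{Or}.
Since every equivalence is a product of rectangular switches, 20 is
the smallest order in which such switches fail to connect all Hadamard
matrices.

\end{document}
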